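\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\f}{\varphi}
\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fK}{\mathsf{K}}
\newcommand{\fX}{\mathsf{X}}
\newcommand{\fM}{\mathsf{M}}
\newcommand{\fY}{\mathsf{Y}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\fW}{\mathsf{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\ch}{\Omega^{\mathrm{ch}}_E}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
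\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The heterotic G$_2$-system and the Shatashvili--Vafa algebra]{The heterotic G$_{\mathbf 2}$-system and the deformed Shatashvili--Vafa vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A G$_2$-structure on the base of a string Courant algebroid determines a section of the
chiral de Rham complex. We prove that this section and its superpartner obey the relations
of the deformed Shatashvili--Vafa vertex algebra if and only if the heterotic G$_2$-system
holds. The central charge is then $\frac{21}{2}+\frac{49}{12}\tau_0^2$. The manifold, the
gauge group and the signature of the pairing are arbitrary. For trivial gauge group, this
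gives the realization conjectured by De Arriba de La Hera, Galdeano and Garcia-Fern\'andez.
We apply the result to nilmanifolds and to nearly parallel G$_2$-manifolds.
\end{abstract}
\subjclass[2020]{53C10, 53D18, 17B69}
\keywords{Heterotic system, $\G_2$-structure with torsion, chiral de Rham complex,
Shatashvili--Vafa algebra}
\maketitle

\section{Introduction}

This paper concerns the heterotic $\G_2$-system \cite{CFT,dSGFLSE,DLS,MRV} and its meaning
on the string worldsheet.

Let $M$ be a connected $7$-manifold with a $\G_2$-structure $\f$, dual $4$-form $\psi=*\f$
and intrinsic torsion forms $\tau_0,\tau_1,\tau_2,\tau_3$. Let $P\to M$ be a principal bundle
whose structure Lie algebra $\mathfrak k$ carries an $\mathrm{Ad}$-invariant non-degenerate
symmetric form $\langle\cdot,\cdot\rangle_{\mathfrak k}$, of any signature, and let $\theta$ be
a connection on $P$. In the formulation of \cite{dSGFLSE}, the \emph{heterotic $\G_2$-system} reads
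\begin{equation}\label{het}
\begin{aligned}
d\psi&=4\tau_1\w\psi,\\
F_\theta\w\psi&=0,\\
dH_\f&=\langle F_\theta\w F_\theta\rangle_{\mathfrak k},
\end{aligned}
\end{equation}
where $H_\f\coloneqq\frac16\tau_0\f-\tau_1\lrcorner\,\psi-\tau_3$. It contains as a special case
the more familiar system with an instanton $\nabla$ on $TM$ and Bianchi identity
\begin{equation}\label{bianchi}
dH_\f=\tfrac{\alpha'}4\big(\Tr(F_\theta\w F_\theta)-\Tr(R_\nabla\w R_\nabla)\big).
\end{equation}
Solutions with trivial gauge group are the \emph{strong $\G_2$-structures with torsion},
surveyed in \cite{FF}.

Moroianu, Raffero and Vezzoni \cite{MRV} solved \eqref{het} on many $2$-step nilmanifolds;
other recent constructions can be found in \cite{dBFM,FGM}. In \cite{MRV} the connection
$\nabla$ is flat and the pairing is never negative definite, and the relation between such
geometric solutions and string theory is left aside. One way to address this question, which
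involves no choice of supergravity scheme, is to ask which solutions carry the symmetry
algebra expected on the worldsheet.

\smallskip

For holonomy $\G_2$, this algebra was found by Shatashvili and Vafa \cite{SV}. It is a
non-linear extension of the $N=1$ superconformal algebra, with six generators
$\fG,\fL,\Phi,\fK,\fX,\fM$. It is the member $a=0$ of a family $\SV_a$ with central charge
$\frac{21}2+3a^2$, see \cite{Noy}, which Fiset and Gaberdiel \cite{FG} proposed as the symmetry
of backgrounds $\mathrm{AdS}_3\times M$. A semi-classical analysis of the sigma model relates
$a$ to $\tau_0$ \cite{dOGM}.

A rigorous setting for these predictions is the chiral de Rham complex \cite{MSV}. Every
$3$-form $H$ with $dH=\langle F_\theta\w F_\theta\rangle_{\mathfrak k}$ defines a Courant algebroid
$E$, and hence a sheaf $\ch$ of vertex algebras with an odd derivation $S$ \cite{Bre,Hel}.
Ekstrand, Heluani, K\"all\'en and Zabzine \cite{EHKZ} conjectured that torsion-free
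$\G_2$-structures produce two commuting copies of $\SV_0$, and Rodr\'iguez D\'iaz \cite{RD}
proved this by a direct computation. In the presence of torsion, De Arriba de La Hera, Galdeano
and Garcia-Fern\'andez \cite{DGG} realized $\SV_a$ on the Lie groups $S^3\times T^4$ and
$S^3\times S^3\times S^1$. They conjectured that the same can be done for every solution of the
seven-dimensional Killing spinor equations with closed $H$. The corresponding problem for the
Hull--Strominger system and the $N=2$ algebra is treated in \cite{AAG}.

\smallskip

We shall see in Lemma \ref{global} that any $\G_2$-structure defines a global section $\Phi$ of
$\ch$. A \emph{realization} of $\SV_a$ will mean six elements satisfying all its defining
relations, which are listed in Definition \ref{defSV}. Our main result shows that these relations
are equivalent to the heterotic $\G_2$-system.

\begin{thm}\label{main1}
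Let $E$ be the Courant algebroid defined by $(P,\theta,H)$ on a connected $7$-manifold $M$, and
let $\f$ be a $\G_2$-structure on $M$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $H=H_\f$ and $(\f,\theta)$ solves the heterotic $\G_2$-system \eqref{het};
\item[$(ii)$] for some $a\in\C$, the sections $\Phi$ and $\fK=S\Phi$ are part of a realization of
$\SV_a$ by global sections of $\ch$.
\end{itemize}
When they hold, $\tau_0$ is constant, and a realization by linearly independent sections is given by
\begin{equation}\label{gens}
\Phi,\quad \fK=S\Phi,\quad \fX=\tfrac16\Phi_{(0)}\Phi,\quad \fM=S\fX,\quad
\fG=2a\Phi-\tfrac13\Phi_{(1)}\fK,\quad \fL=\tfrac12S\fG,
\end{equation}
with parameter and central charge
\[
a=-\tfrac76\,\tau_0,\qquad c=\tfrac{21}2+\tfrac{49}{12}\,\tau_0^2 .
\]
\end{thm}

Note that $M$ need not be compact and $\tau_1$ need not be closed. Taking the gauge group to be
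trivial, we obtain the realization conjectured in \cite{DGG}, together with an extension of
\cite{RD} to non-zero torsion.

\begin{cor}\label{strong}
Let $\f$ be a strong $\G_2$-structure with torsion $H$, and let $E=TM\oplus T^*M$ be the
corresponding Courant algebroid.
\begin{itemize}
\item[$(i)$] The sections \eqref{gens} realize $\SV_a$ in $\ch$, with $a=-\frac76\tau_0$.
\item[$(ii)$] A second $\G_2$-structure with the same metric and with torsion $-H$ gives a
realization of some $\SV_{a'}$ which commutes with the first one.
\end{itemize}
\end{cor}

Our second result is the version of Theorem \ref{main1} over a point. It applies to all the
invariant solutions of \cite{MRV}, see Section \ref{nil}.

\begin{thm}\label{main2}
Let $\mathfrak d$ be a quadratic Lie algebra, and let $e_1,\dots,e_7\in\mathfrak d$ be orthonormal.
Let $\Phi$ be the element of the superaffine vertex algebra of $\mathfrak d$ defined by these vectors
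and by the standard $3$-form $\f$. Then $\Phi$ and $\fK=S\Phi$ are part of a realization of some
$\SV_a$ if and only if
\[
\sum_{i,j}\f_{ijk}[e_i,e_j]\in\mathrm{span}(e_1,\dots,e_7),\qquad 1\le k\le7 .
\]
In this case \eqref{gens} is a realization, with
$a=\frac16\sum_{i,j,k}\f_{ijk}\langle e_i,[e_j,e_k]\rangle$.
\end{thm}

We also point out a large class of solutions with constant dilaton and $\tau_0\neq0$ to which
Theorem \ref{main1} applies. Homogeneous solutions of this kind appear in \cite{dG,II}, and the
cancellation behind the statement is the one used on cones by Harland and N\"olle \cite{HN}.

\begin{prop}\label{np}
Every nearly parallel $\G_2$-structure solves the heterotic $\G_2$-system with Bianchi identity
\eqref{bianchi}, gauge group $\G_2$, a metric connection $\nabla$ on $TM$, and $\alpha'=24/\tau_0^2$.
Both traces are taken in the $7$-dimensional representation.
\end{prop}

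The main theorems are proved without any curvature computation, in the following way.

\smallskip

A local adapted frame gives seven free fermions in $\ch$. Changing their signs is an involution
$\sigma$, which splits the derivation $S$ as $S_++S_-$. The first two equations of \eqref{het},
together with $H=H_\f$, turn out to be the single condition $S_-\Phi=0$.

As observed in \cite{SV}, the field $\Phi$ generates the tricritical Ising algebra. The involution
$\sigma$ can be read off from the conformal weights of this algebra, in the manner of Miyamoto's
involutions \cite{Miy}. This forces $S_+$ to be an inner derivation, and the element which implements
it is the supercurrent $\fG$. All the brackets of $\SV_a$ then follow from the identity $S^2=\p$ and
from two null vectors of the tricritical Ising algebra.

\smallskip

Section \ref{pre} fixes conventions and rewrites \eqref{het} in terms of the Courant bracket.
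Section \ref{alg} contains the algebraic core of the argument, and Section \ref{proofs} deduces the
main theorems from it. Examples are discussed in Section \ref{examples} and open problems in
Section \ref{open}. The five non-linear brackets are verified in Appendix \ref{app}.

\smallskip

Two limitations should be stated. Realizations are usually called \emph{embeddings} in this subject,
and we read the conjecture of \cite{DGG} in that sense: we do not determine whether the sections
\eqref{gens} satisfy further relations of higher degree. Moreover, our statements concern the chiral
de Rham complex, and we do not construct a unitary conformal field theory.

\section{Preliminaries}\label{pre}

\subsection{$\G_2$-structures with torsion}
We follow the conventions of \cite{Bry,MRV}. In an \emph{adapted} frame $E_1,\dots,E_7$, the
components $\f_{ijk}$ are those of
\[
E^{127}+E^{347}+E^{567}+E^{135}-E^{245}-E^{146}-E^{236}.
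\]
From now on, repeated frame indices are summed from $1$ to $7$. A skew-symmetric matrix $N$ belongs
to $\mathfrak g_2\cong\Lambda^2_{14}$ if and only if $\f_{ijk}N_{ij}=0$ for all $k$. For a $2$-form
this means $N\w\psi=0$.

For a $3$-form $H$, let $\nabla^H=\nabla^g+\frac12H$ be the metric connection with torsion $H$. By
\cite[Thm.~4.7]{FI}, one has $\nabla^H\f=0$ if and only if $d\psi=4\tau_1\w\psi$ and $H=H_\f$. In that
case $\f_{ijk}H_{ijk}=7\tau_0$.

\subsection{The $\G_2$-system and the Courant bracket}
Suppose that $dH=\langle F_\theta\w F_\theta\rangle_{\mathfrak k}$. Then
$E=TM\oplus\mathrm{ad}(P)\oplus T^*M$ is a Courant algebroid \cite{GF,dSGFLSE}. Its anchor $\pi$ is
the projection to $TM$, and its pairing and bracket are
\begin{align*}
\langle x+r+\xi,y+t+\eta\rangle={}&\tfrac12(\xi(y)+\eta(x))+\langle r,t\rangle_{\mathfrak k},\\
[x+r+\xi,y+t+\eta]={}&[x,y]-F_\theta(x,y)+d^\theta_xt-d^\theta_yr-[r,t]
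+\mathcal L_x\eta-\iota_yd\xi+H(x,y,\cdot)\\
&+2\langle d^\theta r,t\rangle_{\mathfrak k}+2\langle\iota_xF_\theta,t\rangle_{\mathfrak k}
-2\langle\iota_yF_\theta,r\rangle_{\mathfrak k}.
\end{align*}
With $\mathcal Df\coloneqq2df$, one has $\langle\mathcal Df,u\rangle=\pi(u)f$ and
$[u,v]+[v,u]=\mathcal D\langle u,v\rangle$.

The metric of a $\G_2$-structure gives an orthogonal splitting $E=E_+\oplus E_-$, where
\[
E_+=\{x+x^\flat\},\qquad E_-=\{x+r-x^\flat\}.
\]
We write $u_\pm$ for the components of $u$. An adapted frame yields the orthonormal frame
$e_i\coloneqq E_i+E_i^\flat$ of $E_+$, and $[e_i,e_j]$ is skew-symmetric in $i,j$.

\begin{lemma}\label{courant}
Condition $(i)$ of Theorem \ref{main1} holds if and only if $\f_{ijk}[e_i,e_j]_-=0$ in every local
adapted frame. In this case
\[
\tfrac16\f_{ijk}\langle e_i,[e_j,e_k]\rangle=-\tfrac76\tau_0 .
\]
\end{lemma}

\begin{proof}
Put $c_{ijk}=g([E_i,E_j],E_k)$. The formula for the bracket gives
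\begin{equation}\label{comp}
\langle[e_i,e_j],E_k\pm E_k^\flat\rangle=\tfrac12(\pm c_{ijk}+c_{kij}+c_{jki}+H_{ijk}),\qquad
\langle[e_i,e_j],r\rangle=-\langle F_\theta(E_i,E_j),r\rangle_{\mathfrak k}.
\end{equation}
By the Koszul formula, the first expression with the lower sign equals $g(\nabla^H_{E_k}E_i,E_j)$.
Hence $\f_{ijk}[e_i,e_j]_-=0$ if and only if $\nabla^H\f=0$ and $F_\theta\w\psi=0$, which is $(i)$.

Assume this, and contract the first expression with $\f_{ijk}$. The lower sign gives
$\f_{ijk}c_{ijk}=-\f_{ijk}H_{ijk}=-7\tau_0$. The upper sign then gives
$\f_{ijk}\langle[e_i,e_j],e_k\rangle=\frac12(-21+7)\tau_0=-7\tau_0$.
\end{proof}

\subsection{The chiral de Rham complex}
We refer to \cite{Kac} for vertex algebras. All of ours are complex and graded,
$V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$, with $V_n$ of parity $2n$. We write $\p$ for the translation
operator, $\lb uv=\sum_{n\ge0}\frac{\la^n}{n!}u_{(n)}v$, and $uv=u_{(-1)}v$, with longer products nested
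to the right. For $u\in V_\Delta$, the mode $u_r\coloneqq u_{(r+\Delta-1)}$ lowers the degree by $r$.
We use freely the rules
\begin{gather*}
\lb{\p u}v=-\la\lb uv,\qquad \lb u{\p v}=(\p+\la)\lb uv,\qquad
\lb vu=-(-1)^{|u||v|}[u\,{}_{-\la-\p}\,v],\\
[u_{(m)},v_{(n)}]=\sum_{j\ge0}\binom mj(u_{(j)}v)_{(m+n-j)} .
\end{gather*}
In particular, $u_{(0)}$ is a derivation. A \emph{supersymmetry} is an odd derivation $S$ of degree
$\frac12$ with $S^2=\p$. Thus, for all $n\in\Z$,
\[
S(u_{(n)}v)=(Su)_{(n)}v+(-1)^{|u|}u_{(n)}Sv .
\]

By \cite{Bre,Hel}, see also \cite{AAG}, a Courant algebroid $E$ determines a sheaf $\ch$ of vertex
algebras with a supersymmetry. It contains the complex functions $f$, a copy $\gamma_u$ of the complex
sections $u$ of $E$, and the elements $J_u=S\gamma_u$, of degrees $0$, $\frac12$ and $1$. It is generated
by them, subject to the relations
\begin{equation}\label{cdr}
\begin{gathered}
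\lb f{f'}=\lb f{\gamma_u}=0,\qquad \lb{\gamma_u}{\gamma_v}=\langle u,v\rangle,\qquad
\lb{J_u}f=\pi(u)f,\\
\lb{J_u}{\gamma_v}=\gamma_{[u,v]},\qquad \lb{J_u}{J_v}=J_{[u,v]}+\la\langle u,v\rangle,\qquad
f\gamma_u=\gamma_{fu},\qquad Sf=\gamma_{\mathcal Df}.
\end{gathered}
\end{equation}
Functions multiply as usual, and the function $1$ is the vacuum. The elements of degree $0$ and $\frac12$
are exactly the $f$ and the $\gamma_u$. Over a point, $E$ is a quadratic Lie algebra and \eqref{cdr}
defines its \emph{superaffine vertex algebra}.

\subsection{The deformed Shatashvili--Vafa algebra}
We use the following presentation of the algebra of \cite{FG,DGG}.

\begin{defn}\label{defSV}
Let $a\in\C$ and $c=\frac{21}2+3a^2$. The vertex algebra $\SV_a$ has generators $\fG,\Phi$ of degree
$\frac32$, generators $\fL,\fK,\fX$ of degree $2$, and a generator $\fM$ of degree $\frac52$. Put
$\fY\coloneqq a\Phi-\frac12\fG$. The linear brackets are
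\begin{equation}\label{A}
\lb\Phi\Phi=6\fX-\tfrac72\la^2,\qquad \lb\Phi\fX=-\tfrac52(\p+3\la)\Phi,\qquad
\lb\fX\fX=-5(\p+2\la)\fX+\tfrac{35}{24}\la^3,
\end{equation}
\begin{equation}\label{B}
\begin{aligned}
\lb\fG\Phi&=\fK+\tfrac a2\la^2, &\qquad \lb\Phi\fK&=-3\fM+3(\p+2\la)\fY,\\
\lb\fG\fX&=\fM+\la\fY, & \lb\fK\fK&=3(\p+2\la)(\fX-\fL+a\fK)-\tfrac72\la^3,
\end{aligned}
\end{equation}
\begin{equation}\label{Cc}
\begin{aligned}
\lb\fL\Phi&=(\p+\tfrac32\la)\Phi, &\qquad \lb\fL\fX&=(\p+2\la)\fX-\tfrac7{24}\la^3,\\
\lb\fG\fK&=(\p+3\la)\Phi, & \lb\fG\fM&=\p\fX+\la(\fL+4\fX-a\fK)-\tfrac7{12}\la^3,\\
\lb\fL\fK&=(\p+2\la)\fK+\tfrac a4\la^3, & \lb\fL\fM&=(\p+\tfrac52\la)\fM+\tfrac12\la^2\fY,\\
\lb\fG\fG&=2\fL+\tfrac c3\la^2, & \lb\fL\fG&=(\p+\tfrac32\la)\fG,\\
\lb\fL\fL&=(\p+2\la)\fL+\tfrac c{12}\la^3 .
\end{aligned}
\end{equation}
The non-linear brackets are
\begin{equation}\label{D}
\begin{aligned}
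\lb\fX\fK={}&-3\Phi\fG+3a\p\fX+\la(6a\fX-3\fK)-\tfrac{5a}4\la^3,\\
\lb\Phi\fM={}&3\Phi\fG-\tfrac12\p\fK+3a\p\fX+\la(\tfrac92\fK+6a\fX)-\tfrac{5a}4\la^3,\\
\lb\fM\fK={}&6\Phi\fL-3\fK\fG+3a\p\fM+5\p^2\Phi+\la(\tfrac{19}2\p\Phi+6a\fM)+\tfrac{15}2\la^2\Phi,\\
\lb\fX\fM={}&4\fX\fG+\tfrac12\p\fM+\tfrac14\p^2\fG+\tfrac a{14}(8\fX\Phi-27\p^2\Phi)
-5\la\fM-\la(\p+\la)(\tfrac94\fG+3a\Phi),\\
\lb\fM\fM={}&4\fM\fG+8\fX\fL+\tfrac{11}2\p^2\fX+\tfrac12\p^2\fL
+\tfrac a{14}(8\fM\Phi+8\fX\fK-27\p^2\fK)\\
&+\la(\p+\la)(10\fX-\tfrac92\fL-3a\fK)-\tfrac{35}{24}\la^4 .
\end{aligned}
\end{equation}
Finally, one imposes the relation
\begin{equation}\label{N}
2\fX\fG-\Phi\fK+\tfrac{2a}7(\fX\Phi-3\Phi\fX)=0 .
\end{equation}
\end{defn}

For $a=0$ these are the brackets of \cite{SV}, and \eqref{N} is the null field found in \cite{FO}.
Changing the signs of $\Phi$ and $\fK$ changes the sign of $a$.

\section{Supersymmetric vertex algebras containing seven free fermions}\label{alg}

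In this section, $V$ is a vertex algebra with a supersymmetry $S$, and
$\gamma_1,\dots,\gamma_7\in V_{1/2}$ satisfy $\lb{\gamma_i}{\gamma_j}=\delta_{ij}$. Let $\cF$ be the
subalgebra they generate and $\cC$ its commutant. Free fermions always factor out \cite{GS},
\cite[\S3.6]{Kac}, that is, $V=\cC\otimes\cF$. For degree reasons, $V_0\subset\cC$. We set
\begin{equation}\label{Phi}
\Phi\coloneqq\tfrac16\f_{ijk}\gamma_i\gamma_j\gamma_k,\qquad \fX\coloneqq\tfrac16\Phi_{(0)}\Phi,\qquad
\fK\coloneqq S\Phi,\qquad \fM\coloneqq S\fX .
\end{equation}
Let $\sigma$ be the automorphism of $V$ which fixes $\cC$ and sends $\gamma_i$ to $-\gamma_i$. Then
\[
S_+\coloneqq\tfrac12(S-\sigma S\sigma),\qquad S_-\coloneqq\tfrac12(S+\sigma S\sigma)
\]
are derivations. The first anticommutes with $\sigma$ and the second commutes with it. Since $S^2=\p$
commutes with $\sigma$, we have
\begin{equation}\label{anti}
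S_+S_-+S_-S_+=0 .
\end{equation}

\begin{thm}\label{crit}
Assume that $V_0\cap\ker S_-=\C$. Then $\Phi$ and $\fK$ are part of a realization of some $\SV_a$ if
and only if $S_-\Phi=0$. In this case \eqref{gens} is a realization, $\fG_{(0)}=S_+$, and
\begin{equation}\label{a}
a=\tfrac16\f_{ijk}\,\gamma_{i(0)}\gamma_{j(0)}S\gamma_k .
\end{equation}
If $a$ is real, the six elements \eqref{gens} are linearly independent.
\end{thm}

\subsection{The tricritical Ising subalgebra}
We recall two standard facts. First, $\Phi$ and $\fX$ satisfy \eqref{A}, so that
\begin{equation}\label{modes}
\begin{gathered}
\Phi_r\Phi_s+\Phi_s\Phi_r=6\fX_{r+s}-\tfrac72(r^2-\tfrac14)\delta_{r+s,0},\qquad
[\fX_m,\Phi_r]=-5(\tfrac m2-r)\Phi_{m+r},\\
[\fX_m,\fX_n]=-5(m-n)\fX_{m+n}+\tfrac{35}{24}(m^3-m)\delta_{m+n,0}.
\end{gathered}
\end{equation}
Thus $\Phi/(i\sqrt{15})$ and $-\frac15\fX$ generate a Neveu--Schwarz algebra of central charge
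$\frac7{10}$, which acts unitarily on $\cF$. The vector $-\frac15\fX$ is the conformal vector of $\cF$
minus the Sugawara vector of the level one currents of $\mathfrak g_2\subset\mathfrak{so}(7)$
\cite{GKO,SV}. Second, an irreducible unitary highest weight module of the Neveu--Schwarz algebra with
this central charge has highest weight $0$ or $\frac1{10}$ \cite{FQS}.

Hence $\cF$, and therefore $V=\cC\otimes\cF$, is a direct sum of copies of these two modules, generated
by homogeneous vectors. We denote by $V^h$ the eigenspace of $-\frac15\fX_0$ with eigenvalue $h$, and
we put $V^h_n=V^h\cap V_n$.

\begin{lemma}\label{ising}\
\begin{itemize}
\item[$(i)$] On $V^h$ one has $\sigma=1$ if $h\in\Z\cup(\frac35+\Z)$, and $\sigma=-1$ otherwise.
\item[$(ii)$] The elements of $V^0$ commute with $\Phi$. Every $v\in V^{1/10}$ is annihilated by the
positive modes of $\Phi$ and $\fX$, and satisfies
\begin{equation}\label{null}
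\fX_{-1}\Phi_{-1/2}v=-3\Phi_{-3/2}v,\qquad \fX_{-1}^2v=-4\fX_{-2}v,\qquad
\Phi_{-3/2}\Phi_{-1/2}v=2\fX_{-2}v .
\end{equation}
\item[$(iii)$] The $\sigma$-invariant part of $V_2$ is
\begin{equation}\label{V2}
V_2^0\ \oplus\ \Phi_{-1/2}V^{1/10}_{3/2}\ \oplus\ \Phi_{-3/2}V^{1/10}_{1/2}\ \oplus\ \fX_{-2}V_0 .
\end{equation}
The operator $B\coloneqq\Phi_{1/2}\Phi_{-1/2}-\Phi_{-1/2}\Phi_{1/2}$ acts on the four summands as
$0,-12,-12,30$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The two integrable level one modules of $\widehat{\mathfrak g}_2$ have conformal weights $0$ and
$\frac25$. So the eigenvalues $h$ on $\cF_n$ are congruent to $n$ or $n-\frac25$ modulo $\Z$, while
$\sigma=(-1)^{2n}$ there.

$(ii)$ Elements of $V^0$ and $V^{1/10}$ are highest weight vectors, and it is enough to consider those in
$\cF$. If $h=0$, then $\Phi_{-1/2}v$ has zero norm, so $\lb\Phi v=0$. Let $h=\frac1{10}$, so that
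$\fX_0v=-\frac12v$. From \eqref{modes} we get
\begin{equation}\label{norms}
\Phi_{1/2}\Phi_{-1/2}v=-3v,\qquad \Phi_{3/2}\Phi_{-3/2}v=-10v,\qquad \fX_1\fX_{-1}v=5v .
\end{equation}
The modes $\Phi_{1/2}$ and $\Phi_{3/2}$ send $\fX_{-1}\Phi_{-1/2}v+3\Phi_{-3/2}v$ to
$(-18+18)\fX_{-1}v$ and $(30-30)v$. The modes $\fX_1$ and $\fX_2$ send $\fX_{-1}^2v+4\fX_{-2}v$ to
$(60-60)\fX_{-1}v$ and $(-75+75)v$. Both vectors therefore have zero norm, which proves the first two
identities. The third follows by applying $\Phi_{-1/2}$ to the first and using the second.

$(iii)$ A highest weight vector with $h=\frac1{10}$ has degree at least $\frac12$. By $(i)$ and $(ii)$,
the $\sigma$-invariant descendants of degree $2$ are then those listed, with
$h=0,\frac35,\frac85,2$. By \eqref{modes} and \eqref{null}, the operator $\Phi_{-1/2}\Phi_{1/2}$ acts on
them as $0,-3,-18,-45$. Finally, $B=-30h-2\Phi_{-1/2}\Phi_{1/2}$ on $V^h$.
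\end{proof}

\subsection{The supercurrent}
In this subsection we assume that $V_0\cap\ker S_-=\C$ and $S_-\Phi=0$. Then $\fK=S_+\Phi$ is
$\sigma$-invariant, and $S_-\fK=0$ by \eqref{anti}. Hence $S_-$ vanishes on the subalgebra $\mathcal A$
generated by $\Phi$ and $\fK$. This subalgebra is preserved by $S$, because $S\fK=\p\Phi$.

\begin{prop}\label{current}
There exist $a\in\C$ and $\fG'\in V^{1/10}_{3/2}$ such that $\fG\coloneqq\fG'-\frac a7\Phi$ satisfies
\begin{equation}\label{PhiG}
\lb\Phi\fG=\fK+\tfrac a2\la^2,\qquad \fG_{(0)}=S_+ .
\end{equation}
\end{prop}

\begin{proof}
Applying $S$ to the first bracket in \eqref{A} gives $\lb\fK\Phi-\lb\Phi\fK=6\fM$. These brackets are
at most quadratic in $\la$, and by skew-symmetry the coefficient of $\la^2$ on the left is
$-\Phi_{(2)}\fK$. Thus $\Phi_{3/2}\fK=0$.

Decompose $\fK$ according to \eqref{V2}:
\[
\fK=\fK^0+\Phi_{-1/2}\fG'+\Phi_{-3/2}v+\fX_{-2}f .
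\]
Then $\Phi_{3/2}\fK=-10v$, so $v=0$. Moreover $\fX_2\fK=\frac{35}4f$, so $f$ lies in $\mathcal A\cap V_0$.
It is thus annihilated by $S_-$, hence a scalar, which we write as $-\frac67a$. Since
$\lb\Phi{\fG'}=\Phi_{-1/2}\fG'$, we obtain
\[
\lb\Phi\fG=\lb\fG\Phi=\fK-\fK^0+\tfrac a2\la^2 .
\]

The derivation $D\coloneqq S-\fG_{(0)}$ sends $\Phi$ to $\fK^0$, which commutes with $\Phi$. Therefore
$D\fX=0$. Applying $D$ to $\fX_0\Phi=-\frac{15}2\Phi$, we find $-\frac{15}2\fK^0=\fX_0\fK^0=0$. This
proves the first identity.

As $D\fX=0$, the derivation $D$ commutes with $\fX_0$, and so with $\sigma$ by Lemma \ref{ising}$(i)$.
The same is then true of $D-S_-=S_+-\fG_{(0)}$. On the other hand, $S_+-\fG_{(0)}$ anticommutes with
$\sigma$, because $\sigma\fG=-\fG$. Hence it is zero.
\end{proof}

Put $\fL\coloneqq\frac12S\fG$ and $\fY\coloneqq a\Phi-\frac12\fG$.

\begin{lemma}\label{lemB}
One has $\fG=2a\Phi-\frac13\Phi_{(1)}\fK$ and $\fG_{(0)}\fG=2\fL$, and the brackets \eqref{B} hold.
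\end{lemma}

\begin{proof}
We have $\fX_0\fG=-\frac12\fG'+\frac{15}{14}a\Phi=\fY$ and $\fX_1\fG=0$. Since
$\fG_{(0)}\fX=S_+\fX=\fM$, skew-symmetry gives $\lb\fG\fX=\fM+\la\fY$ and
\begin{equation}\label{W}
\fW\coloneqq\fX_{-1}\fG=\p\fY-\fM .
\end{equation}
From $\fK=\Phi_{-1/2}\fG$ and $\Phi_{1/2}\fG=0$ we get
\[
\Phi_{(0)}\fK=3\fX_{-1}\fG=3\fW,\qquad \Phi_{(1)}\fK=6\fX_0\fG=6\fY .
\]
As $\Phi_{(2)}\fK=0$, this gives both $\lb\Phi\fK$ and the formula for $\fG$. In particular
$\fG\in\mathcal A$, so $\fG_{(0)}\fG=S\fG=2\fL$. The last bracket is
$\lb\fK\fK=S\lb\Phi\fK+\lb\Phi{\p\Phi}$.
\end{proof}

The following lemma takes the place of the curvature identities which a direct computation would require.

\begin{lemma}\label{lemR}
The element $\fR\coloneqq\fL+\frac15\fX$ commutes with $\Phi$, and $\lb\fG\fG=2\fL+\frac c3\la^2$ with
$c=\frac{21}2+3a^2$.
\end{lemma}

\begin{proof}
Applying $S$ to the bracket in \eqref{PhiG} and using \eqref{A}, we obtain
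\begin{equation}\label{KG}
\lb\fK\fG=\p\Phi+2\lb\Phi\fL=(2\p+3\la)\Phi+2\lb\Phi\fR .
\end{equation}
Since $\lb\Phi\fK=3\fW+6\la\fY$, the commutator formula yields
$[\Phi_{(1)},\fK_{(n)}]-[\Phi_{(0)},\fK_{(n+1)}]=6\fY_{(n)}$. We evaluate this on $\fG$:
\begin{equation}\label{jac}
6\fY_{(n)}\fG=\Phi_{(1)}\fK_{(n)}\fG-\Phi_{(0)}\fK_{(n+1)}\fG+\fK_{(n+1)}\fK .
\end{equation}
Take $n=0$. By Lemma \ref{lemB}, the left-hand side is $6(a\fK-\fL)$. By \eqref{KG}, \eqref{B} and
$\Phi_{(1)}\p\Phi=6\fX$, the right-hand side is
\[
12\fX-18\fX+2B\fR+6(\fX-\fL+a\fK).
\]
Hence $B\fR=0$. Now $\fL=\frac12\fG_{(0)}\fG$ is $\sigma$-invariant, and so is $\fR$. By
Lemma \ref{ising}$(iii)$ we conclude that $\fR\in V^0$, so $\fR$ commutes with $\Phi$.

For $n=1$ and $n=2$, equation \eqref{jac} now reads $\fY_{(1)}\fG=0$ and $6\fY_{(2)}\fG=-21$. In view
of \eqref{PhiG}, this means $\fG_{(1)}\fG=0$ and $\fG_{(2)}\fG=7+2a^2=\frac23c$.
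\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Suppose that $\Phi$ and $\fK$ are part of a realization of $\SV_a$. By \eqref{D} we have
$\fX_0\fK=6a\fX-3\fK$, so $\fK+\frac67a\fX\in V^{3/5}$. By Lemma \ref{ising}$(i)$, the element $\fK$ is
$\sigma$-invariant, and therefore $S_-\Phi=\frac12(\fK-\sigma\fK)=0$.

Conversely, let $S_-\Phi=0$. We already have \eqref{A}, \eqref{B} and $\lb\fG\fG$. Since $\fR$ commutes
with $\Phi$ and $\fX$, the brackets $\lb\fL\Phi$ and $\lb\fL\fX$ follow from \eqref{A}, and $\lb\fG\fK$
follows from \eqref{KG}. Using $S\fL=\frac12\p\fG$, we next obtain
\[
\lb\fL\fK=S\lb\fL\Phi+\tfrac\la2\lb\fG\Phi,\quad
\lb\fL\fM=S\lb\fL\fX+\tfrac\la2\lb\fG\fX,\quad
\lb\fG\fM=2\lb\fL\fX-S\lb\fG\fX,
\]
which are the expressions in \eqref{Cc}.

The derivation $\fL_{(0)}$ agrees with $\p$ on $\Phi$ and $\fK$, hence on $\mathcal A$. Moreover
$[\fL_m,\Phi_{1/2}]=\frac{m-1}2\Phi_{m+1/2}$, $\fL_0\fK=2\fK$ and $\fL_1\fK=0$. Applied to
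$\fG=2a\Phi-\frac13\Phi_{1/2}\fK$, these identities give $\lb\fL\fG=(\p+\frac32\la)\fG$. Then
$2\lb\fL\fL=S\lb\fL\fG+\frac\la2\lb\fG\fG$ completes \eqref{Cc}. The relations \eqref{D} and \eqref{N}
are derived from \eqref{null} in Appendix \ref{app}.

We now compute $a=\Phi_{(2)}\fG$. We have
$\Phi_{(2)}=\frac16\f_{ijk}\sum_{p+q+r=0}\gamma_{i(p)}\gamma_{j(q)}\gamma_{k(r)}$, and the three factors
anticommute. On $V_{3/2}$ only the term $p=q=r=0$ survives, for degree reasons. By skew-symmetry,
$\gamma_{k(0)}\fG$ differs from $\fG_{(0)}\gamma_k=S_+\gamma_k$ by an element of $\p V_0\subset\cC$.
Finally, $\gamma_{i(0)}\gamma_{j(0)}S_-\gamma_k=0$, since it lies in $V_0$ and changes sign under
$\sigma$. This proves \eqref{a}.

If $a$ is real, then $\fG'_{(2)}\fG'=7+\frac{15}7a^2$ and $\fR_{(3)}\fR=\frac12(c-\frac7{10})$ are
non-zero, as is $\fG_{(3)}\fM=-\frac72$. Together with \eqref{norms}, this shows that
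\[
\fG',\quad\Phi,\quad\fR,\quad\Phi_{-1/2}\fG'=\fK+\tfrac67a\fX,\quad\fX,\quad\fM
\]
are all non-zero. Those of equal degree lie in different eigenspaces of $\fX_0$, so they are linearly
independent. \qed

\section{The section $\Phi$ of the chiral de Rham complex}\label{proofs}

Let $V$ be a stalk of $\ch$, and let $\gamma_i\coloneqq\gamma_{e_i}$ for a local adapted frame. By
\eqref{cdr} we are in the setting of Section \ref{alg}. Note that $\gamma_u\in\cC$ for sections $u$ of
$E_-$, and that $\sigma\gamma_u=-\gamma_u$ for sections of $E_+$. For $N\in\cC$ we have
\begin{equation}\label{wick}
(N\gamma_j)_{(-1)}=\sum_{n\ge0}\tfrac1{n!}(\p^nN)\,\gamma_{j(n-1)}
\end{equation}
on all vectors which commute with $N$.

\begin{lemma}\label{global}
The element $\Phi$ defined in \eqref{Phi} does not depend on the adapted frame. Hence it defines a global
section of $\ch$.
\end{lemma}

\begin{proof}
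Another adapted frame gives $\gamma'_i=A_{ij}\gamma_j$, where $A$ is a $\G_2$-valued function. The
functions generate a commutative vertex subalgebra of $\cC$, that is, a commutative ring with derivation
$\p$. Differentiating the polynomial equations which define $\G_2$, we see that $N\coloneqq(\p A)A^t$
takes values in $\mathfrak g_2$. Two applications of \eqref{wick} give
\[
\gamma'_i\gamma'_j\gamma'_k=A_{ip}A_{jq}A_{kr}\,\gamma_p\gamma_q\gamma_r
+N_{ij}\gamma'_k-N_{ik}\gamma'_j+N_{jk}\gamma'_i .
\]
After contraction with $\frac16\f_{ijk}$, the first term gives $\Phi$ and the other three vanish.
\end{proof}

\begin{lemma}\label{Sminus}
One has $S_-\Phi=0$ if and only if $\f_{ijk}[e_i,e_j]_-=0$.
\end{lemma}

\begin{proof}
Put $N_{ij}\coloneqq\gamma_{[e_i,e_j]_-}\in\cC_{1/2}$. The element $S_-\gamma_i$ is the component of
$J_{e_i}$ in $\cC_{1/2}\otimes\cF_{1/2}$. By \eqref{cdr}, we have
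$\gamma_{j(0)}J_{e_i}=-\gamma_{[e_i,e_j]}$, and so $\gamma_{j(0)}S_-\gamma_i=-N_{ij}$. As $N_{ij}$ is odd,
this means $S_-\gamma_i=N_{ij}\gamma_j$. Using \eqref{wick}, we obtain
\[
S_-\Phi=\tfrac12\f_{ijk}\big(N_{il}\,\gamma_l\gamma_j\gamma_k+(\p N_{ij})\,\gamma_k\big).
\]
The two terms lie in $\cC\otimes\cF_{3/2}$ and $\cC\otimes\cF_{1/2}$, respectively. The first is the action
of the skew-symmetric matrix $N$ on $\f$, so it vanishes exactly when $N$ takes values in $\mathfrak g_2$.
In that case the second term vanishes too.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
For the germ of a function $f$ we have $S_-f=\gamma_{(\mathcal Df)_-}$. Since $\pi(E_-)=TM$, this vanishes
only if $f$ is constant. So Theorem \ref{crit} applies to every stalk.

If $(ii)$ holds, then $S_-\Phi=0$ in every stalk, and Lemmas \ref{Sminus} and \ref{courant} give $(i)$. If
$(i)$ holds, the same lemmas give $S_-\Phi=0$. By \eqref{a}, \eqref{cdr} and Lemma \ref{courant}, the
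scalar provided by Theorem \ref{crit} equals the germ of
\[
\tfrac16\f_{ijk}\langle e_i,[e_j,e_k]\rangle=-\tfrac76\tau_0 .
\]
Thus $\tau_0$ is constant. By Lemma \ref{global}, the formulas \eqref{gens} define global sections. They
are linearly independent and satisfy the relations of $\SV_a$, because this is so in every stalk. \qed

\subsection{Proof of Corollary \ref{strong}}
Part $(i)$ is a special case of Theorem \ref{main1}. For $(ii)$, let $E'_j$ be a frame adapted to the second
structure $\f'$. Then $e'_j\coloneqq\sqrt{-1}\,(E'_j-E_j'^\flat)$ is an orthonormal frame of $E_-\otimes\C$.
It defines a second set of free fermions, a global section $\Phi'$, and an involution $\sigma'$. As in
\eqref{comp},
\[
\langle[e'_i,e'_j],x+x^\flat\rangle=g(\nabla^{-H}_xE'_i,E'_j).
\]
Since $\nabla^{-H}\f'=0$, the previous proof applies with $E_+$ and $E_-$ interchanged. It produces a
realization of some $\SV_{a'}$, generated by $\Phi'$ and $\fK'=S\Phi'$.

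The commutant of all fourteen fermions has no elements of degree $\frac12$. Hence $\sigma\sigma'$ equals the
parity automorphism in degrees $0$, $\frac12$ and $1$, and therefore on all of $V$. As $S$ is odd, its
component commuting with $\sigma'$ is $S_+$. Thus $S_+$ annihilates $\Phi'$ and $\fK'=S_-\Phi'$, while $S_-$
annihilates $\Phi$ and $\fK=S_+\Phi$. Applying $S_+$, $S_-$ and $S_+S_-$ to $\lb\Phi{\Phi'}=0$ gives
\[
\lb\fK{\Phi'}=\lb\Phi{\fK'}=\lb\fK{\fK'}=0,
\]
so the two realizations commute. \qed

\subsection{Proof of Theorem \ref{main2}}
Here $V_0=\C$, so Theorem \ref{crit} applies. The proof of Lemma \ref{Sminus} uses only \eqref{cdr}, and it
remains valid when $E_-$ is the orthogonal complement of $e_1,\dots,e_7$. The value of $a$ follows from
\eqref{a}. \qed

\begin{rmk}
Some authors introduce a level $k$ by multiplying the pairing of $E$ by $k$. Orthonormal frames are then
divided by $\sqrt k$, and \eqref{a} gives $a=-\frac7{6\sqrt k}\tau_0$.
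\end{rmk}

\section{Examples}\label{examples}

\subsection{Nilmanifolds endowed with principal torus bundles}\label{nil}
Consider an invariant solution of \eqref{het} on a nilmanifold with Lie algebra $\mathfrak n$ and with gauge
group $\mathbb T^k$. The invariant sections of $E$ have constant pairings, so they form a quadratic Lie
algebra
\[
\mathfrak d=\mathfrak n\oplus\R^k\oplus\mathfrak n^* .
\]
By Lemma \ref{courant} and Theorem \ref{main2}, the superaffine vertex algebra of $\mathfrak d$ contains a
realization of $\SV_a$ with $a=-\frac76\tau_0$.

\begin{ex}
The solutions in \cite[Thm.~1.2$(iv)$]{MRV} live on $\mathfrak h_3\oplus\R^4$, $\mathfrak h_5\oplus\R^2$
and $\mathfrak h_7$, and they have $k=2$ and $\frac7{12}\tau_0=\frac12$. They give three $16$-dimensional
quadratic Lie algebras realizing $\SV_{-1}$, with central charge $\frac{27}2$. The solutions of \cite{MRV}
with $\tau_0=0$ realize the undeformed algebra $\SV_0$, although they are not torsion-free.
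\end{ex}

\subsection{Proof of Proposition \ref{np}}
After multiplying $\f$ by a non-zero constant, we may assume $d\f=4\psi$. Then $\nabla^g_x\f=\iota_x\psi$,
$H_\f=\frac23\f$ and $dH_\f=\frac83\psi$. Consider the metric connections
$\nabla^t_xy=\nabla^g_xy+t\,x\times y$. The connection $\nabla^{1/3}$ has torsion $H_\f$, so it preserves $\f$.

Regard the curvature $g(R^t(x,y)z,w)$ as an endomorphism $R^t$ of $\Lambda^2$, and let $\pi_7,\pi_{14}$ be
the usual projections. The identity $g(x\times y,z\times w)=g(x\w y,z\w w)+\psi(x,y,z,w)$ shows that $\psi$
acts as $2\pi_7-\pi_{14}$, and it gives
\[
R^t=R^0+2t\psi+t^2(\mathrm{Id}-2\psi).
\]
With $W\coloneqq R^0+\mathrm{Id}$, we get $R^1=W$ and $R^{1/3}=W-\frac43\pi_{14}$. The operator $R^{1/3}$ is
symmetric and takes values in $\Lambda^2_{14}$, so $W=\pi_{14}W\pi_{14}$. Therefore $\nabla^{1/3}$ and
$\nabla^1$ are both $\G_2$-instantons.

For an endomorphism $A$ of $\Lambda^2$, put $b(A)=\sum_{i<j}A(E^{ij})\w E^{ij}$. Since $R^t$ is symmetric,
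$\Tr(R^t\w R^t)=-2b((R^t)^2)$. We have $b(\mathrm{Id})=0$, and $b(W)=0$ by the first Bianchi identity. Moreover,
\[
b(\pi_{14})=-b(\pi_7)=-\tfrac13\,\iota_{E_i}\f\w\iota_{E_i}\f=-2\psi .
\]
As $(R^{1/3})^2=W^2-\frac83W+\frac{16}9\pi_{14}$, it follows that
\[
\Tr(R^{1/3}\w R^{1/3})-\Tr(R^1\w R^1)=\tfrac{64}9\psi=\tfrac83\,dH_\f .
\]
This is \eqref{bianchi} with $\theta=\nabla^{1/3}$, $\nabla=\nabla^1$ and $\alpha'=\frac32$. Rescaling gives
$\alpha'=24/\tau_0^2$ in general. \qed

\medskip

By Theorem \ref{main1}, every nearly parallel $\G_2$-manifold thus carries a realization of $\SV_a$ with
$a\neq0$. This includes all simply connected Sasaki--Einstein $7$-manifolds.

\section{Open questions}\label{open}
We end with three problems which our argument leaves unanswered.
\begin{itemize}
\item {\bf Theorem \ref{main1}.} Is the homomorphism from $\SV_a$ to the global sections of $\ch$ always
injective? If not, does its kernel depend only on $\tau_0$?
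\item {\bf Theorem \ref{main2}.} Can one classify the quadratic Lie algebras and frames which satisfy the
condition of this theorem? This contains the classification of invariant solutions of \eqref{het} on
nilmanifolds with torus bundles, begun in \cite{MRV}.
\item {\bf Dimension eight.} For $\mathrm{Spin}(7)$-structures, the tricritical Ising algebra is replaced by
the Ising algebra \cite{SV}. Does the method of Section \ref{alg} characterize the heterotic
$\mathrm{Spin}(7)$-system in the same way?
\end{itemize}

\appendix

\section{The non-linear brackets}\label{app}
We complete the proof of Theorem \ref{crit} by verifying \eqref{D} and \eqref{N}. Recall that
\[
\fG'=\fG+\tfrac a7\Phi\in V^{1/10},\qquad \Phi_{-1/2}\fG'=\fK+\tfrac{6a}7\fX,\qquad
\fX_{-1}\fG'=\fW-\tfrac{5a}7\p\Phi,
\]
and that $\Phi_{-3/2}v=\Phi v$ and $\fX_{-2}v=\fX v$. The third identity in \eqref{null}, with $v=\fG'$,
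is exactly \eqref{N}.

The first identity in \eqref{null} gives
\[
\lb\fX{\Phi_{-1/2}\fG'}=-3\Phi\fG'-3\la\,\Phi_{-1/2}\fG' .
\]
By \eqref{modes} we have $\Phi\Phi=3\p\fX$. Subtracting $\frac{6a}7\lb\fX\fX$, we find
\[
\lb\fX\fK=-3\Phi\fG+\tfrac{30-9}7a\,\p\fX+\la\big(-3\fK+\tfrac{60-18}7a\,\fX\big)-\tfrac{5a}4\la^3,
\]
which is the first bracket in \eqref{D}. The second and third follow from it, because
\begin{align*}
\lb\Phi\fM&=\lb\fK\fX-S\lb\Phi\fX=\lb\fK\fX+\tfrac52(\p+3\la)\fK,\\
\lb\fM\fK&=S\lb\fX\fK-\lb\fX{\p\Phi}=S\lb\fX\fK+5(\p+\la)(\p+\tfrac32\la)\Phi .
\end{align*}

The second identity in \eqref{null}, together with \eqref{norms}, gives
\[
\lb\fX{\fX_{-1}\fG'}=-4\fX\fG'-\tfrac{11}2\la\,\fX_{-1}\fG'+\tfrac52\la^2\fG' .
\]
Adding $\frac{5a}7\lb\fX{\p\Phi}$, we obtain
\[
\lb\fX\fW=-4\fX\fG-\tfrac a7(4\fX\Phi+25\p^2\Phi)-\la(\tfrac{11}2\fW+5a\p\Phi)-5\la^2\fY .
\]
On the other hand,
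\[
\lb\fX\fY=-\tfrac12(\fW+\la\fY)-5a(\p+\tfrac32\la)\Phi .
\]
By \eqref{W} we have $\lb\fX\fM=(\p+\la)\lb\fX\fY-\lb\fX\fW$. Substituting $\fW=\p\fY-\fM$ and
$\fY=a\Phi-\frac12\fG$ gives the fourth bracket in \eqref{D}. The fifth is
\[
\lb\fM\fM=S\lb\fX\fM-(\p+\la)\lb\fX\fX .
\]

\end{document}
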